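# A short proof of asymptotic completeness and dispersive estimates for one-dimensional charge transfer models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Moutinho proved asymptotic completeness and dispersive estimates for the one-dimensional matrix Schrödinger equation with several potentials moving at arbitrary distinct velocities. We give a short, self-contained proof. The decomposition of a function $f$ into one-potential waves solves a single linear system $(I-\mathbf K)\phi=(f,\dots,f)$, which a Neumann series inverts in $L^1$ and $L^2$ at once. The rest is an ODE argument. The proof also gives the $L^1\to L^\infty$ estimate in the presence of threshold resonances. It needs no assumption on parity or on the discrete spectrum.

## 1. Introduction

### 1.1. The model

Functions take values in $\mathbb C^2$, $\|\cdot\|_p$ is the norm of $L^p(\mathbb R)$, and $\sigma_1,\sigma_3$ are the Pauli matrices. Let $m\ge2$. For $1\le j\le m$ put
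$$
\mathcal H_j=\mathcal H_{0,j}+V_j,\qquad \mathcal H_{0,j}=\sigma_3(-\partial_x^2+\omega_j),\qquad V_j=\begin{pmatrix}U_j&-W_j\\ W_j&-U_j\end{pmatrix}.
$$
Here $\omega_j>0$. The functions $U_j,W_j$ are real, and they and all their derivatives are $O(e^{-\gamma|x|})$ for some $\gamma>0$.

The centres are $x_j(t)=y_j+v_jt$, with $v_1<\dots<v_m$. The Galilei transformations are
$$
G_j(t)f(x)=e^{i\sigma_3(v_jx/2-v_j^2t/4+\omega_jt+\gamma_j)}f(x-x_j(t)),\qquad \gamma_j\in\mathbb R.
$$
The charge transfer model is
$$
i\partial_t\psi=-\sigma_3\partial_x^2\psi+\sum_jV_j(t)\psi,\qquad V_j(t)=G_j(t)V_jG_j(t)^{-1},\qquad \psi(0)\in L^2. \tag{1}
$$
We always assume the first of the following conditions, and the second only where stated.

* **(H)** No $\mathcal H_j$ has an eigenvalue in $(-\infty,-\omega_j]\cup[\omega_j,\infty)$.
* **(NR)** No equation $\mathcal H_ju=\pm\omega_ju$ has a nonzero bounded solution.

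We write
$$
\delta=\min_j(v_{j+1}-v_j),\qquad d(t)=\min_j\big(x_{j+1}(t)-x_j(t)\big),
$$
$$
\ell(t)=x_m(t)-x_1(t),\qquad \rho_t(x)=\min_j\langle x-x_j(t)\rangle .
$$
Thus $d(t)\ge d(s)+\delta(t-s)$ for $t\ge s$. Constants may depend on $m,V_j,\omega_j,v_j$, but never on $y_j,\gamma_j,s,t$.

### 1.2. Known results

Asymptotic completeness for self-adjoint charge transfer models goes back to Yajima [Y] and Graf [G]. Rodnianski, Schlag and Soffer [RSS] proved dispersive estimates in dimensions at least three. The one-dimensional theory for one matrix potential is due to Buslaev and Perelman [BP] and Krieger and Schlag [KS]. Li [Li] treated a class of resonant potentials.

For (1), Perelman [P] treated two nonresonant potentials with large relative velocity. Chen and Moutinho treated any $m$, first for large $\delta$ [CM1] and then for every $\delta>0$ [CM2]. The latter is the best previous result, and we know of no other proof of it.

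That proof takes distorted Fourier inversion and Hardy space estimates from the long paper [CM1], and one-potential decay estimates from [KS]. It then inverts two different systems of $2m-2$ equations, one for existence of the decomposition and one for coercivity. Two inductions are needed to locate the reflection coefficients in the iterates of these systems.

### 1.3. The theorem

In Section 2 we construct bounded *far-field operators* $\Omega_j^\pm$ on $L^2$. They satisfy
$$\Omega_j^\pm e^{-it\mathcal H_j}=e^{-it\mathcal H_{0,j}}\Omega_j^\pm,$$
and $\Omega_j^\pm f-f$ decays exponentially as $x\to\pm\infty$. Their common kernel is the span $N_j$ of the generalized eigenfunctions of $\mathcal H_j$ in $L^2$, which is finite-dimensional.

Let $\mathbf H=\bigoplus_j\mathcal H_j$ act on tuples $w=(w_1,\dots,w_m)$. Let $P_+,P_0,P_-$ be its Riesz projections for the eigenvalues with positive, zero and negative imaginary part. These give the growing, neutral and decaying modes of $e^{-it\mathbf H}$. Put $P_d=P_++P_0+P_-$ and $P_c=I-P_d$. Fix $\nu>0$ smaller than $|\operatorname{Im}\lambda|$ for all nonreal eigenvalues $\lambda$.

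A tuple is *matched* if neighbouring components have the same far field in the gap between them:
$$
\mathcal M(t)=\{w\in (L^2)^m:\ G_j(t)\Omega_j^+w_j=G_{j+1}(t)\Omega_{j+1}^-w_{j+1}\text{ for }j<m\}.
$$
This closed space contains $\operatorname{Ran}P_d$, so all the projections above preserve it. Far fields evolve freely, so $e^{-i(t-s)\mathbf H}\mathcal M(s)=\mathcal M(t)$. For $w\in\mathcal M(t)$ and $a\in\mathcal M(0)$ define
$$
J(t)w=\sum_{j\le m}G_j(t)w_j-\sum_{j<m}G_j(t)\Omega_j^+w_j,\qquad \mathcal S(t)a=J(t)e^{-it\mathbf H}a. \tag{2}
$$
On $P_c\mathcal M(0)$, the map $\mathcal S$ is the dispersive map of [CM1, CM2]; see Section 5. On $\operatorname{Ran}P_d$, it is the sum of moving discrete modes $\sum_jG_j(t)e^{-it\mathcal H_j}a_j$.

Write $G(t)^{-1}f=(G_j(t)^{-1}f)_j$. A solution of (1) is *stable* if $P_+G(t)^{-1}\psi(t)\to0$ as $t\to\infty$. It is *scattering* if $P_dG(t)^{-1}\psi(t)\to0$.

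**Theorem 1.** Assume (H). There are $L,\beta,c>0$ such that the following hold whenever $d(0)\ge L$.

**(a) Decomposition.** For $t\ge0$, the map $J(t):\mathcal M(t)\to L^2$ is bijective, and $\|J(t)w\|_{H^n}\simeq\|w\|_{H^n}$ for $n=0,1,2$.

For a solution $\psi$, write $w(t)=J(t)^{-1}\psi(t)$.

**(b) Wave operator and completeness.** There is a linear bijection $a\mapsto\psi=\mathcal Ta$ from $\{a\in\mathcal M(0):P_+a=0\}$ onto the stable solutions, with $\|\psi(0)\|_2\simeq\|a\|_2$. The remainder $r(t)=w(t)-e^{-it\mathbf H}a$ satisfies
$$
\|(I-P_-)r(t)\|_{H^1}\lesssim e^{-\beta d(t)}\|a\|_2,\qquad
\|P_-r(t)\|_{H^1}\lesssim\|a\|_2\int_0^te^{-\nu(t-\tau)-\beta d(\tau)}d\tau. \tag{3}
$$
In particular, $\|\psi(t)-\mathcal S(t)a\|_{H^1}\lesssim e^{-\beta d(0)-ct}\|a\|_2$. The solution is scattering exactly when $P_0a=0$.

**(c) Dispersion.** Scattering solutions satisfy, for $t>s\ge0$ and $n=0,1,2$,
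$$
\|\psi(t)\|_{H^n}\lesssim\|\psi(s)\|_{H^n}\lesssim\|\psi(t)\|_{H^n}+\|P_-w(s)\|_2, \tag{4}
$$
$$
\|\psi(t)\|_\infty\lesssim(t-s)^{-1/2}\|\psi(s)\|_1. \tag{5}
$$

**(d) Local decay.** If (NR) also holds, then for each $b>3/2$ they satisfy
$$
\|\rho_t^{-1}\psi(t)\|_\infty+\|\rho_t^{-b}\partial_x\psi(t)\|_2\lesssim_b(t-s)^{-3/2}\|(\ell(s)+\rho_s)\psi(s)\|_1. \tag{6}
$$

This contains the main results of [CM2]: Propositions 1.6 and 1.10, and Theorems 1.8, 1.13 and 1.17. Section 5 gives the translation. It also records how we read the constants, and corrects two clauses about decaying modes that are false as printed.

### 1.4. What is new

The main contribution is the proof, which is organized around the operators $K^\pm=\Omega^\pm-I$.

1. They give the one-potential theory, including resonances, by a compactness argument. No eigenfunction expansion is needed.
2. They reduce existence, uniqueness and coercivity of the decomposition to one exact system, with no Hardy space projections.
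3. Since the identity has been subtracted, *every* factor in the Neumann series decays in frequency. Reflections need not be distinguished from transmissions.
4. They gain a derivative and have localized kernels, so the Sobolev and weighted bounds follow directly from the unweighted ones.

The conclusions are also stronger in several ways. We drop evenness of the potentials and hypotheses (H2) and (H3) of [CM2] on the discrete spectrum. Estimate (5) needs neither (NR) nor an $L^2$ term on the right. The derivative estimate in (6) has the full rate $3/2$ and puts no derivative on the data.

The ansatz (2) comes from [P, CM1]. The factorial gain produced by repeated frequency shifts is the key observation of [CM2], and we reprove it in Lemma 5. Our system is in the spirit of Faddeev's multiple scattering equations [F]. Section 4 is the classical Levinson and Lyapunov–Perron argument [CL].

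Besides elementary Fourier and functional analysis, we use three textbook facts.

* The Laplace transform is bounded on $L^2(0,\infty)$.
* Weyl's theorem: outside $\sigma(\mathcal H_{0,j})$, the spectrum of $\mathcal H_j$ consists of isolated eigenvalues of finite algebraic multiplicity.
* The meromorphic Fredholm theorem [RS, Theorem XIII.13]: let $A(k)$ be a meromorphic family of compact operators on a connected domain, with finite-rank principal parts. If $I-A(k)$ is invertible somewhere, its inverse is meromorphic.

## 2. One potential

We drop the index $j$. The transposed operator $\mathcal H^T=\mathcal H_0+V^T$ satisfies
$$\mathcal H^T=\mathcal H^*=\sigma_3\mathcal H\sigma_3,\qquad \sigma_1\mathcal H^T\sigma_1=-\mathcal H^T.$$

**Lemma 2.** For every small $\eta>0$ there are $2\times2$ matrix solutions of $\mathcal H^T\Psi^\pm=(k^2+\omega)\Psi^\pm\sigma_3$ of the form
$$
\Psi^\pm(y,k)=e^{\mp iky}I+e^{ik|y|}\big(c^\pm_{\operatorname{sgn}y}(k)I+h^\pm(y,k)\big). \tag{7}
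$$
The scalars $c^\pm_+,c^\pm_-$ and the matrices $h^\pm$ are analytic on $|\operatorname{Im}k|\le2\eta$, where
$$|c(k)|\lesssim\langle k\rangle^{-1},\qquad |h(y,k)|\lesssim\langle k\rangle^{-1}e^{-\eta|y|}.$$
Under (NR), $\Psi^\pm(y,0)=0$.

*Proof.* Fix the sign. Put $\alpha=\frac12\min(\gamma,\sqrt\omega)$, and let $X$ be the space with norm $\|e^{\alpha|y|}q\|_2$. For $|\operatorname{Im}k|<\alpha/4$ put $\mu=\sqrt{k^2+2\omega}$, so that
$$\operatorname{Re}\mu\ge(\omega+(\operatorname{Re}k)^2)^{1/2}\ge2\alpha.$$
Let $\Gamma(k)$ be convolution with
$$
\operatorname{diag}\Big(\frac{e^{ik|y|}}{2ik},\ \frac{e^{-\mu|y|}}{2\mu}\Big).
$$
Then $(\mathcal H_0-\omega-k^2)\Gamma(k)=-I$. With $\mathbf e=(1,0)^T$, the function $u=e^{\mp iky}\mathbf e+\Gamma(k)q$ solves $\mathcal H^Tu=(k^2+\omega)u$ if $q=V^Tu$, that is, if
$$
(I-V^T\Gamma(k))q=V^Te^{\mp iky}\mathbf e. \tag{8}
$$
On $X$, the operator $V^T\Gamma(k)$ has Hilbert–Schmidt norm $O(1/|k|)$. It is analytic except for a pole of rank at most one at $0$. So (8) has a meromorphic solution $q(k)\in X$, bounded for large $|k|$.

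Split
$$
\Gamma(k)q=c_{\operatorname{sgn}y}(k)e^{ik|y|}\mathbf e+\Lambda(k)q,\qquad c_\epsilon(k)=\frac1{2ik}\int e^{-i\epsilon kz}q_1(z,k)\,dz. \tag{9}
$$
For $y>0$, the first component of $\Lambda(k)q$ is $\int_y^\infty k^{-1}\sin(k(z-y))q_1(z)\,dz$. The formula for $y<0$ is symmetric. The second component is that of $\Gamma(k)q$. Hence $\Lambda$ is analytic, also at $0$, and
$$
|\Lambda(k)q(y)|\lesssim\langle k\rangle^{-1}e^{-\alpha|y|}\|q\|_X .
$$
The $y$-derivative of $\Lambda(k)q$ also tends to $0$ at infinity.

We now exclude real poles. For real $k$, the equation for $u$ has the form $u''=A(y)u$ with $A$ real and symmetric. So $\operatorname{Im}(\bar u^Tu')$ is constant. Comparing its limits at the two ends, for $k\ne0$ not a pole, gives
$$|c_\pm|^2+|1+c_\mp|^2=1.$$
Therefore $c_+$ and $c_-$ have no real poles.

Suppose $q$ had a real pole $k_0$, with leading coefficient $q_*\ne0$. By (9), the corresponding coefficient of $u$ is $u_*=\Lambda(k_0)q_*\in L^2$. It satisfies $\mathcal H^Tu_*=(k_0^2+\omega)u_*$ and $V^Tu_*=q_*\ne0$, contradicting (H).

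Thus, for small $\eta<\alpha/8$, both $q(k)$ and $c_\epsilon(k)$ are analytic on $|\operatorname{Im}k|\le2\eta$, with $\|q(k)\|_X\lesssim1$ and $|c_\epsilon(k)|\lesssim\langle k\rangle^{-1}$. Take $\Psi=(u,\sigma_1u)$. Finally, $u(\cdot,0)$ is bounded by (9), so it vanishes under (NR). ∎

Let $\hat f(k)=\int e^{-iky}f(y)\,dy$. Define, initially for $f\in C_c^\infty$,
$$
\widehat{\Omega^\pm f}(\pm k)=\int\Psi^\pm(y,k)^Tf(y)\,dy,\qquad K^\pm=\Omega^\pm-I.
$$
Write $D=-i\partial_x$ and $\Pi_\epsilon f(x)=f(\epsilon x)$ for $\epsilon=\pm$. Let $Y$ be the space with norm $\|f\|_Y=\|e^{-\eta|x|}f\|_2$.

**Lemma 3.**

(i) The kernels satisfy $\sup_y\int e^{\eta\,||y|\pm x|}\,|K^\pm(x,y)|\,dx<\infty$.

(ii) $\|e^{\pm\eta x}K^\pm f\|_{H^1}\lesssim\|f\|_Y$, and $\|K^\pm f\|_{H^{n+1}}\lesssim\|f\|_{H^n}$ for $n=0,1,2$.

(iii) $\Omega^\pm e^{-it\mathcal H}=e^{-it\mathcal H_0}\Omega^\pm$.

(iv) For $\lambda\ge0$ and $\epsilon=\pm$, the operators
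$$
1_{\{\pm x>\lambda\}}K^\pm\qquad\text{and}\qquad\big(K^\pm-\Pi_\pm c^\pm_{-\epsilon}(D)\Pi_\epsilon\big)1_{\{\epsilon y<-\lambda\}}
$$
have norm $O(e^{-\eta\lambda})$ on $L^1$ and on $L^2$.

*Proof.* By (7),
$$
K^\pm(x,y)=\frac1{2\pi}\int e^{ik(|y|\pm x)}\big(c^\pm_{\operatorname{sgn}y}(k)I+h^\pm(y,k)^T\big)\,dk.
$$
Shift the contour to the two lines $|\operatorname{Im}k|=2\eta$ and use Plancherel. This bounds $e^{2\eta||y|\pm x|}K^\pm(x,y)$ in $L^2_x$, uniformly in $y$. Cauchy–Schwarz gives (i). In the same way, the part of the kernel coming from $h^\pm$ has norm $O(e^{-\eta|y|})$ in $L^1_x\cap L^2_x$.

Next let $F(k)=\widehat{K^\pm f}(\pm k)$ and $\theta\in\{0,\eta\}$. We claim that
$$
\|\langle k\rangle F\|_{L^2(\mathbb R+i\theta)}\lesssim\|e^{-\theta|y|}f\|_2 .
$$
For $F$ itself, use Plancherel on each half-line for the $c$ terms and Cauchy–Schwarz for the $h$ term. For $kF$, note that
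$$F_1(k)=\int q(z,k)^T(\Gamma(k)f)(z)\,dz,$$
and that $F_2$ is the same expression with $\sigma_1f$ in place of $f$. For each $z$,
$$
\|k\,(\Gamma(k)f)(z)\|_{L^2_k(\mathbb R+i\theta)}\lesssim\|e^{-\theta|y-z|}f\|_{L^2_y}\le e^{\theta|z|}\|e^{-\theta|y|}f\|_2 .
$$
In the first component this is Plancherel. In the second it is the bound for the Laplace transform, since $|k/\mu|\lesssim1$ and $\operatorname{Re}\mu\ge\theta+|\operatorname{Re}k|/2$. As $\|q(k)\|_X\lesssim1$, Cauchy–Schwarz in $z$ proves the claim.

The claim gives the first bound in (ii) and the case $n=0$ of the second. Integration by parts gives $\Omega^\pm\mathcal H=\mathcal H_0\Omega^\pm$ on $C_c^\infty$, hence on $H^2$. This proves (iii). It also reads $\mathcal H_0K^\pm=K^\pm\mathcal H+V$, which gives (ii) for $n=2$. Interpolation gives $n=1$.

The first bound in (iv) follows from (i) and (ii). On functions supported in $\epsilon y<0$, the $c$ part of $K^\pm$ is exactly $\Pi_\pm c^\pm_{-\epsilon}(D)\Pi_\epsilon$. So the estimate on the $h$ part gives the second bound. ∎

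Fix $b>3/2$ and put $\|g\|_*=\|\langle x\rangle^{-1}g\|_\infty+\|\langle x\rangle^{-b}g'\|_2$. Note that $\|g\|_Y\lesssim\|g\|_*\lesssim\|g\|_{H^1}$.

**Lemma 4.** The space $N=\ker\Omega^+\cap\ker\Omega^-$ is finite-dimensional and is the span of all generalized eigenfunctions of $\mathcal H$. Each Riesz projection maps $Y$ and $L^1$ boundedly into every $H^n$. For $t\ne0$ and $n=0,1,2$,
$$
\|e^{-it\mathcal H}P_cf\|_{H^n}\lesssim\|f\|_{H^n},\qquad \|e^{-it\mathcal H}P_cf\|_\infty\lesssim|t|^{-1/2}\|f\|_1 .
$$
Under (NR), also $\|e^{-it\mathcal H}P_cf\|_*\lesssim|t|^{-3/2}\|\langle x\rangle f\|_1$.

*Proof.* By Lemma 3(ii), the operators $\Omega^\pm$ are bounded on $Y$. We take their kernels in $Y$. Write
$$
g=1_{\{x>0\}}\Omega^+g+1_{\{x<0\}}\Omega^-g-Ag,\qquad A=1_{\{x>0\}}K^++1_{\{x<0\}}K^- .
$$
By the same lemma, $e^{\eta|x|}A$ maps $Y$ boundedly into $H^1(\mathbb R\setminus\{0\})$. In particular $A$ is compact on $Y$. On $N$ we have $g=-Ag$. So $\dim N<\infty$ and $e^{\eta|x|}N\subset L^2\cap L^\infty$.

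By Lemma 3(iii), $N$ is invariant under $e^{-it\mathcal H}$. Being finite-dimensional, it is spanned by generalized eigenfunctions, and these lie in every $H^n$. Conversely, $\Omega^\pm$ kills every generalized eigenfunction, because $\mathcal H_0$ has no eigenvalues. By (H) and Weyl's theorem, $N=\operatorname{Ran}P_d$.

Since $\mathcal H^*=\sigma_3\mathcal H\sigma_3$, each Riesz projection is a finite sum of operators $\langle\cdot,\sigma_3Z'\rangle Z$ with $Z,Z'\in N$. This gives the stated mapping properties, and also $\operatorname{Ran}P_c=(\sigma_3N)^\perp$.

Next,
$$\|g\|_Y\lesssim\|\Omega^+g\|_Y+\|\Omega^-g\|_Y+\|P_dg\|_Y.$$
Otherwise there are unit vectors $g_n$ along which the right side tends to $0$. Since $A$ is compact, a subsequence converges. Its limit is a unit vector $g\in N$ with $P_dg=0$, which is impossible.

This inequality controls the term $Ag$ above. Hence
$$
\|g\|\lesssim\|\Omega^+g\|+\|\Omega^-g\|\qquad(g\in\operatorname{Ran}P_c) \tag{10}
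$$
in each of the norms $\|\cdot\|_2$, $\|\cdot\|_\infty$ and $\|\cdot\|_*$.

Apply (10) to $g=e^{-it\mathcal H}P_cf$, whose far fields are $e^{-it\mathcal H_0}\Omega^\pm f$. Since $\Omega^\pm$ is bounded on $L^2$ and $L^1$, the free estimates give the $L^2$ and $L^\infty$ bounds. Commuting with $\mathcal H$ gives the $H^2$ bound, and interpolation gives the $H^1$ bound.

Under (NR), the kernel $\delta_y(dz)I+K^\pm(z,y)\,dz$ of $\Omega^\pm$ has total mass $\Psi^\pm(y,0)^T=0$. Up to bounded factors independent of $x,z$, and complex conjugation, the entries of the free kernel are $|t|^{-1/2}e^{i(x-z)^2/4t}$. We may therefore subtract from them any quantity independent of $z$. Now
$$
\big|e^{i(x-z)^2/4t}-e^{i(x^2+y^2)/4t}\big|+\big|\partial_xe^{i(x-z)^2/4t}\big|\lesssim|t|^{-1}\langle x\rangle\langle y\rangle\langle|z|-|y|\rangle^2 .
$$
Lemma 3(i) absorbs the last factor. So $u=e^{-it\mathcal H_0}\Omega^\pm f$ satisfies $|u|+|u'|\lesssim|t|^{-3/2}\langle x\rangle\|\langle y\rangle f\|_1$, and (10) finishes the proof. ∎

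## 3. The linear system

Choose one $\eta$ that works for all $j$. In this section we fix $t\ge0$ and suppress it. Put $\phi_j=G_jw_j$ and $\tilde K_j^\pm=G_jK_j^\pm G_j^{-1}$. Define
$$
(\mathbf K\phi)_j=\sum_{i<j}\tilde K_i^+\phi_i+\sum_{i>j}\tilde K_i^-\phi_i .
$$
The components $f_j$ of $(I-\mathbf K)\phi$ satisfy
$$
f_j-f_{j+1}=G_j\Omega_j^+w_j-G_{j+1}\Omega^-_{j+1}w_{j+1},\qquad f_m=\sum_{j\le m}G_jw_j-\sum_{j<m}G_j\Omega_j^+w_j .
$$
Therefore
$$
w\in\mathcal M\ \text{ and }\ Jw=f\quad\Longleftrightarrow\quad(I-\mathbf K)\phi=(f,\dots,f). \tag{11}
$$

**Lemma 5.** If $d>0$ and $n\ge1$, then on $L^1$ and on $L^2$,
$$\|\mathbf K^{n+1}\|\le C^n/n!+C_ne^{-\eta d/2}.$$

*Proof.* Each entry of $\mathbf K^{n+1}$ is a sum of at most $m^n$ products
$$\tilde K_{j_n}^{\epsilon_n}\cdots\tilde K_{j_0}^{\epsilon_0},\qquad j_{l+1}\ne j_l,\quad \epsilon_l=\operatorname{sgn}(j_{l+1}-j_l).$$
Let $\chi$ be the indicator of the half-line $\epsilon_{l-1}(x-x_{j_{l-1}})<d/2$. On this half-line, $\epsilon_{l-1}(x-x_{j_l})<-d/2$. Insert $\chi+(1-\chi)$ between the factors numbered $l$ and $l-1$. By Lemma 3(iv), with an error $O(e^{-\eta d/2})$ we may replace factor $l$ by
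$$
G_{j_l}\Pi_{\epsilon_l}\,c_l(D)\,\Pi_{\epsilon_{l-1}}G_{j_l}^{-1},
$$
where $c_l$ is one of the scalar functions of Lemma 2.

Do this for $l=n,\dots,1$ in turn. Apart from bounded outer factors, what remains is
$$
c_n(D)M_{n-1}c_{n-1}(D)\cdots M_1c_1(D),\qquad M_l=\Pi_{\epsilon_l}G_{j_{l+1}}^{-1}G_{j_l}\Pi_{\epsilon_l}.
$$
These operators are diagonal. Consider the first component; in the second, all frequency shifts are reversed.

Since $\epsilon_l=\operatorname{sgn}(v_{j_{l+1}}-v_{j_l})$, the isometry $M_l$ is a translation times a constant phase times $e^{-i|v_{j_{l+1}}-v_{j_l}|x/2}$. So all the $M_l$ shift frequency in the same direction. Moving them to the left leaves the Fourier multiplier
$$
B(k)=\prod_{l=1}^nc_l(k-k_l),\qquad k_1=0,\quad k_{l+1}-k_l\ge\delta/2 .
$$
By Lemma 2 and Cauchy's estimate, $|c_l|+|c_l'|\lesssim\langle k\rangle^{-1}$ on $\mathbb R$. For any $k$, the $i$-th nearest of the points $k_2,\dots,k_n$ is at distance at least $(i-1)\delta/4$. Hence
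$$|B(k)|+|B'(k)|\le C^n\langle k\rangle^{-1}/n!.$$
Finally, the norm of $B(D)$ on $L^p$ is at most $\|\check B\|_1\lesssim\|B\|_{H^1}$. ∎

**Proof of Theorem 1(a).** Choose $n$, and then $L\ge1$, so that $\|\mathbf K^{n+1}\|\le\frac12$. The series $\sum_l\mathbf K^l$ then inverts $I-\mathbf K$ on $L^1$ and $L^2$, with uniform bounds. By (11), $J$ is bijective and $\|w\|_2\lesssim\|Jw\|_2$.

Since $\phi=(f,\dots,f)+\mathbf K\phi$ and $\mathbf K$ gains a derivative, the same bound follows in $H^1$ and then in $H^2$. The reverse bounds follow from Lemma 3(ii). ∎

We record three further consequences.

**Bounds in $L^1$.** We have
$$
\|J^{-1}f\|_1\lesssim\|f\|_1,\qquad\|\langle x\rangle J^{-1}f\|_1\lesssim\|(\ell+\rho)f\|_1. \tag{12}
$$
The first bound was just proved. For the second, let $\zeta=\min(|x-x_1|,\lambda)$. For every $i$,
$$|\zeta(x)-\zeta(y)|\le2\ell+\big||x-x_i|-|y-x_i|\big|.$$
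So $[\zeta,\mathbf K]$ has norm $O(\ell)$ on $L^1$, by Lemma 3(i). From $(I-\mathbf K)\zeta\phi=\zeta(f,\dots,f)+[\zeta,\mathbf K]\phi$ we get $\|\zeta\phi\|_1\lesssim\|\zeta f\|_1+\ell\|f\|_1$. Now let $\lambda\to\infty$.

**Localization.** Let $I_j$ be the interval on which $x_j$ is the nearest centre. For $i<j$, the weight $e^{\eta(x-x_i)}$ is at least $1$ on $I_j$, and at least $e^{\eta d}e^{-\eta|x-x_j|}$ everywhere. The case $i>j$ is symmetric. So Lemma 3(ii) gives, for any tuple $w$,
$$
\|(\mathbf K\phi)_j\|_{H^1(I_j)}\lesssim\|w\|_Y,\qquad\|e^{-\eta|x-x_j|}(\mathbf K\phi)_j\|_{H^1}\lesssim e^{-\eta d}\|w\|_Y. \tag{13}
$$
For matched $w$, (11) says that $Jw=G_jw_j-(\mathbf K\phi)_j$ for every $j$. Using this on each $I_j$ gives
$$
\|Jw\|_\infty\lesssim\|w\|_\infty,\qquad\|\rho^{-1}Jw\|_\infty+\|\rho^{-b}\partial_xJw\|_2\lesssim\|w\|_*. \tag{14}
$$
Since Riesz projections map $Y$ to $L^2$, we also get
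$$
\|P(w-G^{-1}Jw)\|_2\lesssim e^{-\eta d}\|w\|_2\qquad(P=P_+,P_0,P_-). \tag{15}
$$

**The interaction.** For any tuple $w$ define
$$
\mathcal Ew=\sum_jV_j(t)(\mathbf K\phi)_j,\qquad R=iJ^{-1}\mathcal E .
$$
By (13) and the decay of $V_j$, we have $\|\mathcal Ew\|_{H^1}+\|\rho\,\mathcal Ew\|_1\lesssim e^{-\eta d}\|w\|_Y$. Also, $\mathcal E:H^2\to H^3$ is uniformly bounded. Put $\beta=\eta/2$. Part (a), (12) and interpolation give
$$
\begin{gathered}
\|Rw\|_{H^1}+\|Rw\|_1+\ell^{-1}\|\langle x\rangle Rw\|_1\lesssim e^{-2\beta d}\|w\|_Y,\\
\|Rw\|_{H^2}\lesssim e^{-\beta d}\|w\|_{H^1}.
\end{gathered}\tag{16}
$$

## 4. The dynamics

We enlarge $L$ finitely many times below.

Let $a\in\mathcal M(0)$. In formula (2) for $\mathcal S(t)a$, each term of the first sum solves the equation with one potential, and each term of the second solves the free equation. Since $G_jw_j-Jw=(\mathbf K\phi)_j$,
$$
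\Big(i\partial_t+\sigma_3\partial_x^2-\sum_jV_j(t)\Big)\mathcal S(t)a=\mathcal E(t)e^{-it\mathbf H}a .
$$
Let $\mathcal U(t)$ be the propagator of (1) from time $0$. Then $\mathcal U(t)^{-1}\mathcal S(t):\mathcal M(0)\to L^2$ is strongly $C^1$, with derivative $-i\,\mathcal U(t)^{-1}\mathcal E(t)e^{-it\mathbf H}$. By (a), its inverse is locally bounded and maps $\psi(0)$ to $e^{it\mathbf H}w(t)$.

Differentiating the inverse gives $\frac d{dt}(e^{it\mathbf H}w)=e^{it\mathbf H}Rw$. Writing $Rw(\tau)$ for $R(\tau)w(\tau)$, this is
$$
w(t)=e^{-i(t-s)\mathbf H}w(s)+\int_s^te^{-i(t-\tau)\mathbf H}Rw(\tau)\,d\tau. \tag{17}
$$
Conversely, by uniqueness for (17), every continuous solution with $w(0)\in\mathcal M(0)$ comes from a solution of (1).

By Lemma 4, there is $M$ such that for $t\ge0$, on $H^n$ with $n=0,1,2$,
$$
\|e^{-it\mathbf H}(I-P_+)\|+\|e^{it\mathbf H}(I-P_-)\|\lesssim\langle t\rangle^M,\qquad\|e^{-it\mathbf H}P_-\|\lesssim e^{-\nu t}.
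$$

**Proof of Theorem 1(b).** Put $[w]=\sup_{t\ge0}\langle t\rangle^{-M}\|w(t)\|_2$. If $\psi$ is stable, (15) gives $\|P_+w(t)\|_2\le C_\psi+\frac12\|w(t)\|_2$. Applying $I-P_+$ to (17) then yields
$$
\langle t\rangle^{-M}\|w(t)\|_2\lesssim C_\psi'+\int_0^te^{-2\beta d(\tau)}\|w(\tau)\|_2\,d\tau .
$$
So $[w]<\infty$, by Gronwall's inequality.

For continuous $w$ with $[w]<\infty$, equation (17) is equivalent to
$$
w(t)=e^{-it\mathbf H}a+\int_0^te^{-i(t-\tau)\mathbf H}P_-Rw\,d\tau-\int_t^\infty e^{-i(t-\tau)\mathbf H}(I-P_-)Rw\,d\tau, \tag{18}
$$
where
$$a-w(0)=\int_0^\infty e^{i\tau\mathbf H}(I-P_-)Rw\,d\tau.$$
This last integral lies in $\mathcal M(0)$, because $R(\tau)$ takes values in $\mathcal M(\tau)$.

The two integral terms in (18) are $P_-r$ and $(I-P_-)r$. By (16) and $d(\tau)\ge\delta\tau$, they satisfy (3) with $[w]$ in place of $\|a\|_2$. In particular they are $O(e^{-\beta L}[w])$. Hence $e^{-it\mathbf H}a$ grows at most polynomially, which forces $P_+a=0$.

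Conversely, let $a\in\mathcal M(0)$ with $P_+a=0$. For large $L$, the right side of (18) is a contraction in the norm $[\,\cdot\,]$. Its unique fixed point satisfies $[w]\lesssim\|a\|_2$, hence (3), and $\|w(0)-a\|_2\le\frac12\|a\|_2$. Define $\mathcal Ta=\psi=Jw$. By (3) and (15),
$$
PG(t)^{-1}\psi(t)-e^{-it\mathbf H}Pa\to0\qquad(P=P_+,P_0,P_-).
$$
So $\psi$ is stable. It is scattering exactly when $e^{-it\mathbf H}P_0a\to0$. The eigenvalues involved are real, so by the Jordan form this means $P_0a=0$. ∎

**Proof of Theorem 1(c).** Let $\psi$ be scattering and put $Q=P_c+P_-$. Then $a=Qa$, so $w$ is bounded in $L^2$. Applying $Q$ to (17) and $I-Q$ to (18) gives
$$
w(t)=e^{-i(t-s)\mathbf H}Qw(s)+\int_s^te^{-i(t-\tau)\mathbf H}QRw\,d\tau-\int_t^\infty e^{-i(t-\tau)\mathbf H}(I-Q)Rw\,d\tau. \tag{19}
$$
For $t>0$, the operator $e^{-it\mathbf H}Q$ obeys the estimates of Lemma 4. The operator $e^{it\mathbf H}(I-Q)$ maps $L^1$ and $L^2$ to $H^2$ with norm $O(\langle t\rangle^M)$.

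Let $A_n=\sup_{t\ge s}\|w(t)\|_{H^n}$ and $n'=\max(n-1,0)$. By (16), the integrals in (19) are $O(e^{-\beta L}A_{n'})$ in $H^n$. Since $A_0<\infty$, we obtain $A_n\lesssim\|w(s)\|_{H^n}$ for $n=0,1,2$ in turn.

Now use (19) at $t=s$ to bound $(I-Q)w(s)$. Apply $e^{i(t-s)\mathbf H}P_c$ to (19) to bound $P_cw(s)$. The result is
$$
\|w(s)\|_{H^n}\lesssim\|w(t)\|_{H^n}+\|P_-w(s)\|_2+e^{-\beta L}\|w(s)\|_{H^{n'}} .
$$
Absorb the last term when $n=0$, and use induction for $n=1,2$. With (a), this proves (4).

For (5), assume $\psi(s)\in L^1$, so that $w(s)\in L^1$ by (12). Put $\varepsilon(\sigma)=\sigma^{-1/2}e^{-\beta\delta\sigma}$. For $T>0$ we have the elementary bounds
$$
\begin{gathered}
\int_0^T(T-\sigma)^{-1/2}\varepsilon(\sigma)\,d\sigma\lesssim T^{-1/2},\\
\int_0^T\langle T-\sigma\rangle^{-3/2}\varepsilon(\sigma)\,d\sigma+\int_T^\infty\langle\sigma\rangle^M\varepsilon(\sigma)\,d\sigma\lesssim\langle T\rangle^{-3/2}.
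\end{gathered}\tag{20}
$$
Let $A=\sup_{t>s}(t-s)^{1/2}\|w(t)\|_\infty$. If $\|Rw(\tau)\|_1\le\kappa\,\varepsilon(\tau-s)$ for all $\tau>s$, then (19) and (20) give
$$A\lesssim\|w(s)\|_1+\kappa.$$
By (16) and $\|w\|_Y\le\|w\|_2$, we may take $\kappa\lesssim A_0$. So $A$ is finite. By (16) and $\|w\|_Y\lesssim\|w\|_\infty$, we may then take $\kappa\lesssim e^{-\beta L}A$. Hence $A\lesssim\|w(s)\|_1$, and (5) follows from (12) and (14). ∎

**Proof of Theorem 1(d).** We have $\ell(\tau)\lesssim\ell(s)\langle\tau-s\rangle$. So (16) and the bound on $A$ give
$$
\|Rw(\tau)\|_{H^1}+\|\langle x\rangle Rw(\tau)\|_1\lesssim\ell(s)\,\varepsilon(\tau-s)\|\psi(s)\|_1 .
$$
By Lemma 4, for $t>0$,
$$\|e^{-it\mathbf H}Qf\|_*\lesssim\min\big(t^{-3/2}\|\langle x\rangle f\|_1,\ \|f\|_{H^1}\big).$$
Insert these bounds in (19) and use (20):
$$
\|w(t)\|_*\lesssim(t-s)^{-3/2}\big(\|\langle x\rangle w(s)\|_1+\ell(s)\|\psi(s)\|_1\big).
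$$
Now (12) and (14) give (6). This completes the proof of Theorem 1. ∎

## 5. Comparison with the statements of [CM2]

Nothing in this section is used in the proof of Theorem 1.

### 5.1. The dispersive map

In [CM1, CM2] the one-potential terms of (2) are written as $\hat G\varphi$. Up to normalization, $\hat G$ is the closure of
$$
\hat G\varphi(x)=\frac1{2\pi}\int\frac{\sigma_3\Psi^+(x,-k)\sigma_3}{1+c^+_-(-k)}\,\varphi(k)\,dk .
$$
Initially $\varphi\in L^2$ has compact support avoiding the finitely many real zeros of the denominator. We check that $\hat G$ is the inverse of $g\mapsto\widehat{\Omega^-g}$ on $\operatorname{Ran}P_c$.

For such $\varphi$, the function $g=\hat G\varphi$ is orthogonal to $\sigma_3N$, because $\Omega^+N=0$. So $g\in\operatorname{Ran}P_c$. By Lemmas 2–4, on $x<0$ the wave $e^{-it\mathcal H}g$ is within $O(e^{-\eta|x|})$ of both $e^{-it\mathcal H_0}\check\varphi$ and $e^{-it\mathcal H_0}\Omega^-g$, uniformly in $t\in\mathbb R$. A nonzero free wave sends mass to $x=-\infty$ in at least one time direction. Hence $\Omega^-g=\check\varphi$.

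For all but finitely many real $k$, we can subtract from $\Psi^+(\cdot,k)$ a scalar combination of $\Psi^-(\cdot,\pm k)$ so that the difference decays at $+\infty$. Column by column, its Wronskians with $\Psi^+(\cdot,\pm k)$ vanish. So it also decays at $-\infty$, and is zero by (H). Thus $\widehat{\Omega^+g}(k)$ is a fixed combination of $\widehat{\Omega^-g}(\pm k)$ for every $g\in L^2$.

Given $g\in\operatorname{Ran}P_c$, take even cutoffs $\chi_n\uparrow1$ with compact supports avoiding the exceptional points. The functions $\hat G(\chi_n\widehat{\Omega^-g})$ have far fields $\chi_n(D)\Omega^\pm g$, so they converge to $g$ by (10). This proves the assertion.

The recursion in [CM2, Definition 1.5] expresses the matching condition through this relation between the two far fields; see the remark after the same definition in [CM1]. So the functions $\mathcal S(\vec\phi)$ there are our $\mathcal S(t)a$ with $a\in P_c\mathcal M(0)$. The label $\vec\phi$ is the Fourier transform of $G_m(0)\Omega_m^-a_m$.

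### 5.2. The individual results

**Proposition 1.6** follows from (a). Splitting $J(t)^{-1}f$ by $P_c$ and $P_d$ gives the unique representation $f=\mathcal S(t)a+\sum_jG_j(t)z_j$, with $a\in P_c\mathcal M(0)$ and $z_j\in N_j$. The range of the dispersive map is closed.

**Proposition 1.10 and Theorem 1.13** follow from (b). Property (P1) is the $P_+$ component of (3). Properties (P3) and (P4) are its $P_0$ component, and (P5) and (P6) follow from its $P_c$ component. For (P2), see Section 5.3.

**Theorem 1.8** is the case $P_\pm=0$. Every solution is then stable and equals $\mathcal TP_ca+\mathcal TP_0a$. Solutions are determined by their asymptotics, since $e^{-it\mathbf H}a\to0$ forces $a=0$. The first summand defines the continuous projection. The two summands are $\sigma_3$-orthogonal, because their pairing is conserved and tends to $0$ by (3) and (15).

**Theorem 1.17** follows from (c) and (d), using
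$$\|f\|_1\lesssim\|\rho_sf\|_2,\qquad \rho_t\le\langle x-x_j(t)\rangle,\qquad \ell(s)\lesssim s+|y_m-y_1|.$$
For its derivative estimate, let $1<p<2$, $\theta=2/p-1$ and $b=\frac12+\frac1\theta$. Hölder's inequality, (4) and (6) give
$$
\|\rho_t^{-1-\theta/2}\partial_x\psi(t)\|_2\lesssim(t-s)^{-3\theta/2}\,\|(\ell(s)+\rho_s)\psi(s)\|_1^\theta\,\|\psi(s)\|_{H^1}^{1-\theta},
$$
which implies the estimate stated there.

We do not treat the scalar variant with polynomially decaying potentials mentioned in [CM2, Section 1.3].

### 5.3. Conventions and corrections

**Normalization.** We number the centres from left to right. We use the sign and phase of $V_j(t)$ required by the Galilei transformations in [CM2, Definition 1.5]. Pairing with $\sigma_3Z$, where $\mathcal HZ=\lambda Z$, detects the eigenvalue $\bar\lambda$. Accordingly, our definition of stability tests the growing components, which is how [CM2, Definition 1.12] is used in the proofs there.

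**Constants.** We regard the velocities as fixed data, like the potentials; [CM2] names only the dependence on $\delta$. Since the $G_j$ are isometries of every $L^p$, our $L$ and our unweighted $L^p$ constants involve the velocities only through $\delta$. For estimates with derivatives or weights we allow dependence on $\max|v_j|$. The factor printed as $1+s$ in Theorem 1.17 is $s+|y_m-y_1|$ in its proof, as it is here.

**Decaying modes.** If $0\ne a=P_-a$, then $\mathcal Ta$ is a scattering solution that decays exponentially. It contradicts the lower bound $\|\psi(0)\|_{H^n}\lesssim\|\psi(t)\|_{H^n}$ printed in Theorem 1.17. So the last term in (4) is necessary. That term vanishes when all eigenvalues are real.

At $t=0$, the same solution contradicts the small prefactor in (P2). The second bound in (3) is the corrected form of (P2). It gives the printed time rate $\frac12\min|\operatorname{Im}\lambda|$, taken over nonreal eigenvalues, when $\beta\delta$ is at least that large. We do not claim that rate for smaller $\delta$. It is not derived in [CM2], whose Duhamel formula contains the same forcing term. Nor should it be expected, since the tail $e^{-\kappa|x|}$ of a neutral mode at one centre drives the modes at the next with a force of order $e^{-\kappa\delta t}$.
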